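\documentclass[english,twoside,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{a4wide}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Non-singular rotating black holes without mass inflation in modified gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct non-singular rotating black holes with no Cauchy horizon in vacuum $F(R)$-gravity, for all models with $F(0)=F_R(0)=0$. They exist for every mass and every sub-extremal spin, and agree with the Kerr metric down to an arbitrary radius between its two horizons. They are globally hyperbolic and causally geodesically complete, and their curvature is bounded. These properties survive small exact perturbations by ingoing and outgoing radiation, so there is no mass inflation. We also show that a static, spherical, asymptotically flat black hole of these models cannot do the same. It is either singular or has an inner horizon with non-zero surface gravity, where the perturbed mass function diverges. In particular, no such solution realises the extremal exception to mass inflation found by Bertipagani et al.
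\end{abstract}

\section{Introduction}

Gravitational waves from compact binaries \cite{LIGO} and horizon-scale images \cite{EHT} agree well with the Kerr description of the exterior of a black hole. They do not probe the interior, where this description has two defects. One is the ring singularity. The other is the inner Cauchy horizon, at which crossing streams of radiation are blueshifted without bound and the mass function diverges \cite{PI,Ori}. This effect, called mass inflation, also threatens most of the regular black holes proposed to cure the first defect.

Bertipagani, Rinaldi, Sebastiani and Zerbini \cite{BRSZ} studied both problems in $F(R)$-gravity. They considered the models with $F(0)=F_R(0)=0$, in which every metric with $R=0$ is a vacuum solution \cite{Dup,Calza}, and found static black holes with a minimal radius $\ell$ and finite curvature. Using colliding null shells, they showed that mass inflation occurs unless the inner horizon lies exactly at $r=\ell$. Their explicit metrics of positive mass do not meet this condition, and the existence of a non-singular solution free of mass inflation was left open.

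Several remedies have been explored since. The inner horizon can be made degenerate, in static \cite{CR} or rotating \cite{Franzin} model geometries and in quasi-topological gravity \cite{DKK}. The Cauchy horizon is then still present. Single-horizon regular metrics have been built in the static case \cite{CRZ,Lan}, and regular interiors with a Cauchy horizon have been matched to an exact Kerr exterior \cite{Ovalle}. In $F(R)$-gravity, local criteria for inner horizons and for mass inflation were obtained in Refs.~\cite{MP,Lobo}. They assume spherical symmetry and $F_R>0$, and thus do not apply to the solutions of Ref.~\cite{BRSZ}. We know of no vacuum $F(R)$ black hole that has been shown to be asymptotically flat, geodesically complete and free of Cauchy horizons.

In this paper we settle the question for the models of Ref.~\cite{BRSZ}, with the following results.
\begin{itemize}
\item[(A)] Every static, spherical, asymptotically flat vacuum black hole of these models is singular or has a non-degenerate inner horizon, at which mass inflation occurs. A degenerate inner horizon is impossible also in the models with $F_R(0)\neq0$.
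\item[(B)] For every $M>0$, $|a|<M$ and every radius $r_1$ between the two Kerr horizons, there is a smooth, stationary and axisymmetric spacetime with $R=0$ that coincides with Kerr for $r\geq r_1$. It is globally hyperbolic, its timelike and null geodesics are complete, and its polynomial curvature invariants are bounded.
\item[(C)] The interior in (B) stays complete, with bounded curvature, under the same kind of exact perturbation that produces mass inflation in (A).
\end{itemize}

In Sec.~{\bf 2} we analyse the spherical solutions, construct the rotating ones and study their geodesics. Sec.~{\bf 3} deals with mass inflation for both families. Sec.~{\bf 4} contains our conclusions and the limits of the results.

\section{Non-singular black holes in $F(R)$-gravity}

With signature $(-+++)$ and $F_R=dF/dR$, the vacuum field equations are
\be\label{eom}
F_R R_{\mu\nu}-\frac12 F g_{\mu\nu}+\left(g_{\mu\nu}\Box-\nabla_\mu\nabla_\nu\right)F_R=0\,.
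\ee
We call a model \emph{degenerate} if $F(0)=F_R(0)=0$. Examples are $F=R^2$ and $F=R-R_*\ln(1+R/R_*)$. In a degenerate model every term of (\ref{eom}) vanishes when $R\equiv0$, whatever the symmetry of the metric. We will repeatedly use the conformal law
\be\label{conf}
R[\Omega^2g]=\Omega^{-3}\left(R[g]\,\Omega-6\,\Box_g\Omega\right)\,.
\ee

\subsection{Horizons and singularities of the spherical solutions}\label{sph}

In this subsection $F$ is any function, regular enough for (\ref{eom}) to hold classically, that does not vanish identically on an interval. We write the static spherical metric as
\be\label{sss}
ds^2=-A(\rho)\,dv^2+2\,dv\,d\rho+r(\rho)^2dS^2\,,
\ee
where $dS^2$ is the unit sphere and $\rho$ is an affine parameter along radial light rays. The metrics of Ref.~\cite{BRSZ} correspond to $d\rho=\sqrt{r/(r-\ell)}\,dr$, and their surface $r=\ell$ is a regular minimum of $r(\rho)$.

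Let $(\rho_0,\infty)$ be the largest interval on which $A$ and $r$ are smooth and $r>0$. By asymptotic flatness we mean that
\be\label{af}
A\to1\,,\qquad r/\rho\to1\,,\qquad r''=O(\rho^{-1-\epsilon})\,,\qquad R\to0
\ee
as $\rho\to\infty$, for some $\epsilon>0$. The event horizon is the largest zero $\rho_+$ of $A$, and we require $A<0$ just below it. The next zero $\rho_-$, if there is one, is the inner horizon, with surface gravity $\kappa_-=|A'(\rho_-)|/2$. The interior is the adjacent region where $A<0$. We say that the black hole is singular if it has no inner horizon and a radial causal geodesic in the interior is incomplete.

The Ricci scalar of (\ref{sss}) is
\be\label{ricci}
R=\frac{2}{r^2}-A''-4A'\,\frac{r'}{r}-2A\left(2\,\frac{r''}{r}+\frac{r'^2}{r^2}\right)\,.
\ee
We first derive two geometric consequences of the bound
\be\label{bound}
r^2R\leq 2-\epsilon\qquad\text{in the interior, for some }\epsilon>0\,.
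\ee

The first is that \emph{an inner horizon has $\kappa_-\neq0$}. If $A=A'=0$ at $\rho_-$, Eq.~(\ref{ricci}) gives $A''=2/r^2-R>0$ there. Then $A$ is positive on both sides of $\rho_-$, which is impossible because it is negative in the interior. The same argument shows that the event horizon is a simple zero.

The second is that \emph{the interior ends after a finite proper time}. Write its metric as $-d\tau^2+|A|dt^2+r^2dS^2$ and set $y=(|A|r^4)^{1/3}$. With a dot denoting $d/d\tau$, Eq.~(\ref{ricci}) becomes
\be\label{ks}
R=3\,\frac{\ddot y}{y}+\frac32\left(\frac{\dot y}{y}-2\,\frac{\dot r}{r}\right)^2+\frac{2}{r^2}\,,
\ee
and therefore
\be\label{mono}
\frac{d}{d\tau}\left(r\,\frac{\dot y}{y}\right)=-\frac32\,r\left(\frac{\dot y}{y}-\frac{\dot r}{r}\right)^2-\frac{\dot r^2}{2r}-\frac{2-r^2R}{3r}\,.
\ee
Suppose that $\tau$ extends to $+\infty$. By (\ref{bound}) and (\ref{ks}) the positive function $y$ is concave, so $\dot y\geq0$. Integrating (\ref{mono}), we find that $\int^\infty \dot r^2r^{-1}d\tau$ and $\int^\infty r^{-1}d\tau$ both converge. By the Cauchy--Schwarz inequality so does $\int^\infty|\dot r|\,r^{-1}d\tau$, and $r$ is bounded. This contradicts the convergence of $\int^\infty r^{-1}d\tau$. Since the curves of constant $t$ and angles are geodesics, a black hole that obeys (\ref{bound}) and has no inner horizon is singular.

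Let us now use the field equations. With $\phi(\rho)=F_R(R(\rho))$ and $B=A/r^2$, the $\rho\rho$ component of (\ref{eom}) and the difference between the mixed time and angular components read \cite{BC}
\be\label{two}
\phi''=-2\,\frac{r''}{r}\,\phi\,,\qquad\qquad \left(\phi\,r^4B'\right)'=-2\phi\,.
\ee
The first equation is linear, so either $\phi\equiv0$ or all the zeros of $\phi$ are simple.

If $F_R(0)=0$, then $\phi\to0$ at infinity. By (\ref{af}), $\phi''$ is integrable there, hence $\phi'\to0$ and
\be
\phi(\rho)=-2\int_\rho^\infty(x-\rho)\,\frac{r''(x)}{r(x)}\,\phi(x)\,dx\,.
\ee
For large $\rho$ this gives $\sup_{[\rho,\infty)}|\phi|\leq\frac12\sup_{[\rho,\infty)}|\phi|$, so $\phi\equiv0$. Eq.~(\ref{eom}) then says that $F$ vanishes on the range of $R$. Thus $R$ is constant, and equal to zero by (\ref{af}). The bound (\ref{bound}) holds, and we conclude that \emph{the black hole is singular or has an inner horizon with $\kappa_-\neq0$}.

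If $F_R(0)\neq0$, we may take $F_R(0)>0$. We follow Bronnikov's argument on the extrema of $B$ \cite{Bron}, including the zeros of $\phi$ as in Ref.~\cite{BC}. At a critical point of $B$ where $\phi\neq0$, the second equation in (\ref{two}) gives $r^4B''=-2$. At a zero of $\phi$ it gives $B'=0$ and, after dividing by $\phi$ and taking the limit, $r^4B''=-1$. All critical points of $B$ are therefore strict maxima, and there is at most one. One exists outside the event horizon, because $B$ vanishes at $\rho_+$ and at infinity. Hence $B'>0$ for $\rho\leq\rho_+$, and \emph{there is no inner horizon}. Moreover, $\phi$ can vanish only at that maximum.

If in addition $F_R\geq0$ for all $R>0$, \emph{the black hole is singular}. Indeed, suppose first that $\phi$ has a zero. Then $F_R<0$ in the interior, so $R<0$ there and (\ref{bound}) applies. Suppose instead that $\phi>0$ everywhere. The usual focusing argument then works for $w=(\phi r^2)^{1/3}$, which by (\ref{two}) obeys
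\be
w''=-\frac29\left(\frac{\phi'}{\phi}-\frac{r'}{r}\right)^2w\leq0\,.
\ee
Since $w\to\infty$ as $\rho\to\infty$, it lies below a line of positive slope and cannot stay positive as $\rho\to-\infty$. So $\rho_0$ is finite and the ingoing light rays are incomplete.

We can now return to the extremal case of Ref.~\cite{BRSZ}. There $A$ vanishes linearly in $r-\ell$, hence quadratically in $\rho-\rho_-$, so that $\kappa_-=0$. We have just seen that no asymptotically flat spherical vacuum black hole has such an inner horizon.

\subsection{A rotating solution with no inner horizon}\label{rot}

From now on the model is degenerate. The obstruction (\ref{bound}) involves the positive curvature of the round spheres, so we look for an interior that depends on the polar angle. We proceed in three steps. We continue the Kerr interior into an expanding geometry with $R\geq0$. We then cancel this curvature on average by a small and rapid oscillation of the metric. Finally, we remove the remainder exactly by a conformal factor.

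That small oscillations can lower the scalar curvature is a known idea in geometry \cite{Lohkamp,flex}, related to the backreaction of high-frequency waves \cite{Burnett}. The prescribed scalar curvature problem in Lorentzian signature is studied in Refs.~\cite{Nardmann,Ginoux}. What has to be proved here is that the conformal factor stays positive for all times and makes the spacetime complete.

Let $\Delta=r^2-2Mr+a^2$, with roots $r_\pm$, and $\Sigma=r^2+a^2\cos^2\theta$. Fix $r_1\in(r_-,r_+)$. Between the horizons we introduce
\be
T=\int_r^{r_1}\frac{dr}{\sqrt{-\Delta}}\,,\qquad z=\frac{t}{M}\,,
\ee
where $T$ increases to the future. In these coordinates the Boyer--Lindquist form of the Kerr metric is
\be\label{kerr}
g_K=\Sigma\left(-dT^2+h_K\right)\,,\qquad h_K=d\theta^2+G\,,
\ee
where $G$ is a quadratic form in $dz$ and $d\varphi$ with coefficients depending on $T$ and $\theta$. For each $T$, $h_K$ is a smooth Riemannian metric on $\mathbb R\times S^2$. In what follows a dot denotes $\partial_T$.

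Choose $0<T_1<T_2$ such that $T_2$ is reached before $r=r_-$. Take a smooth function $\zeta(T)\in[0,1]$, equal to $1$ for $T\leq T_1$ and to $0$ for $T\geq T_2$, and define
\be
h=\zeta h_K+(1-\zeta)(dz^2+dS^2)\,,\qquad g_0=-dT^2+h\,,\qquad \omega=\zeta\sqrt\Sigma+(1-\zeta)M\,.
\ee
The metric $h$ still has the form $d\theta^2+G$. We write $\sqrt{\det h}=J\sin\theta$, with $J$ smooth and positive, and denote by $R_0$ the Ricci scalar of $g_0$. For $T\leq T_1$ we have $\omega^2g_0=g_K$, while $J=1$ and $R_0=2$ for $T\geq T_2$.

For the first step, let $\bar\Omega=\omega\,e^{s(T)}$ and
\be\label{P}
P\equiv R_0-6\,\frac{\Box_0\bar\Omega}{\bar\Omega}=P_0+6\left(\ddot s+\vartheta\dot s+\dot s^2\right)\,,
\ee
where $P_0=R_0-6\Box_0\omega/\omega$ and $\vartheta=\partial_T\ln(J\omega^2)$. By (\ref{conf}), $P_0=0$ for $T\leq T_1$. For $T\geq T_2$ we have $P_0=2$ and $\vartheta=0$. We set $s=0$ for $T\leq0$ and $s=s_0e^{-\beta/T}$ for $0<T\leq T_2$, so that in the latter range
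\be\label{sdd}
\ddot s+\vartheta\dot s+\dot s^2=\frac{\beta s}{T^4}\left(\beta-2T+\vartheta T^2+\beta s\right)\,.
\ee
Fix $\beta>2T_2+T_2^2\sup_{T\geq0}|\vartheta|$, which makes this expression positive. Then fix $s_0$ so large that $P>0$ on $[T_1,T_2]$ and $\dot s(T_2)\geq2$. Since $\ddot s(T_2)>0$, we can continue $s$ smoothly with $\ddot s\geq0$, in such a way that $\dot s$ equals a constant $\gamma\geq2$ for $T$ larger than some $T_3>T_2$.

With these choices $P=0$ for $T\leq0$ and $P>0$ for $T>0$. The function $b=\sqrt{P/3}$ is smooth also at $T=0$, because by (\ref{sdd}) it is $T^{-2}e^{-\beta/2T}$ times a smooth positive factor for small $T>0$. We have obtained a positive solution of
\be\label{limit}
6\,\Box_0\bar\Omega=\left(R_0-3b^2\right)\bar\Omega\,.
\ee
For $T\geq T_3$ we have $3b^2=2+6\gamma^2$, and $\bar\Omega$ is a constant times $e^{\gamma T}$.

For the second step, take a large integer $n$ and define
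\be\label{gn}
g_n=-e^{4f}dT^2+e^{-2f}h\,,\qquad f=\frac{b(T,\theta)}{n}\cos n\theta\,.
\ee
This metric is smooth on the axis, since $\cos n\theta$ is a polynomial in $\cos\theta$. Its Ricci scalar follows from the $3+1$ formula
\be
R={}^{(3)}\!R-\frac{2}{N}\,{}^{(3)}\nabla^2N+K^2+K_{ij}K^{ij}+\frac2N\,\dot K\,,
\ee
with lapse $N=e^{2f}$ and $K^i{}_j=e^{-2f}(\frac12h^{il}\dot h_{lj}-\dot f\delta^i_j)$. The first two terms are
\be
e^{2f}\left(R_h+4\nabla_h^2f-2|\nabla f|_h^2\right)-e^{2f}\left(4\nabla_h^2f+4|\nabla f|_h^2\right)\,.
\ee
The exponents in (\ref{gn}) were chosen so that the Laplacians, which are of order $n$, cancel. Since $|\nabla f|_h^2=(\partial_\theta f)^2$, the result is
\be\label{Rn}
R_n=e^{2f}\left[R_h-6(\partial_\theta f)^2\right]+e^{-4f}\left[R_0-R_h-12\,\frac{\dot J}{J}\,\dot f+24\dot f^2-6\ddot f\right]\,.
\ee
Thus, uniformly on bounded intervals of $T$,
\be\label{Rn2}
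R_n=R_0-3b^2+3b^2\cos2n\theta+O(1/n)\,.
\ee
The non-oscillating part is precisely the potential in (\ref{limit}).

For the third step we solve $6\,\Box_n\Omega=R_n\Omega$. For a function of $T$ and $\theta$ this equation reads
\be\label{wave}
\partial_T\big(\mu\,\dot\Omega\big)-\dv(\nu\nabla\Omega)+q\,\Omega=0\,,\qquad \mu=Je^{-5f}\,,\quad\nu=Je^{f}\,,\quad q=\tfrac16Je^{-f}R_n\,,
\ee
where $\dv$ and $\nabla$ refer to the unit sphere. This is a linear wave equation on $S^2$ with smooth axisymmetric coefficients. It has a unique smooth solution $\Omega_n(T,\theta)$, defined for all later times, that equals $\sqrt\Sigma$ for $T\leq0$. By (\ref{conf}), the metric
\be\label{sol}
g=\Omega_n^2\left(-e^{4f}dT^2+e^{-2f}h\right)
\ee
has $R=0$ wherever $\Omega_n>0$. It equals $g_K$ for $T\leq0$, and $\partial_t$ and $\partial_\varphi$ are Killing vectors everywhere.

\subsection{Positivity of the conformal factor}\label{pos}

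We now show that $\Omega_n>0$ for all $T$ when $n$ is large. Norms are taken on $S^2$, $\|\cdot\|$ is the $L^2$ norm, and $C$ denotes constants that do not depend on $n$.

Let us first work on a bounded interval $[0,T_*]$. There $\mu$ and $\nu$ tend uniformly to $J$. By (\ref{gn}) and (\ref{Rn}), the functions $\mu$, $\nu$, $\nabla\nu$, $q$ and their first two time derivatives are bounded uniformly in $n$. If $w$ solves (\ref{wave}) with a source $\mathcal S$ on the right-hand side, the energy
\be
\mathcal E[w]=\int_{S^2}\left(\mu\dot w^2+\nu|\nabla w|^2+w^2\right)
\ee
obeys $\dot{\mathcal E}\leq C(\mathcal E+\|\mathcal S\|^2)$. Hence $\mathcal E[\Omega_n]\leq C$, and Eq.~(\ref{wave}) itself gives $\|\nabla^2\Omega_n\|\leq C(\|\ddot\Omega_n\|+1)$, where $\nabla^2$ is the Laplacian. The derivative $\dot\Omega_n$ solves (\ref{wave}) with
\be
\mathcal S=-\partial_T\big(\dot\mu\,\dot\Omega_n\big)+\dv(\dot\nu\nabla\Omega_n)-\dot q\,\Omega_n\,,
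\ee
so that $\|\mathcal S\|^2\leq C(\mathcal E[\dot\Omega_n]+1)$. The initial energies do not depend on $n$. Gronwall's inequality and the elliptic estimate on the sphere then yield
\be\label{unif}
\|\Omega_n\|_{H^2}+\|\dot\Omega_n\|_{H^1}+\|\ddot\Omega_n\|\leq C\qquad\text{on }[0,T_*]\,.
\ee

By (\ref{unif}), Rellich's theorem and the Arzel\`a--Ascoli theorem, every subsequence has a further subsequence along which $\Omega_n$ converges in $H^{3/2}$ and $\dot\Omega_n$ in $L^2$, uniformly in $T$. By (\ref{Rn2}) and the Riemann--Lebesgue lemma, $q$ converges weakly to $J(R_0-3b^2)/6$. Since $\Omega_n$ converges strongly, we can pass to the limit in the weak form of (\ref{wave}). The limit solves (\ref{limit}) with the same initial data as $\bar\Omega$, and so equals $\bar\Omega$ by the energy estimate. As $H^{3/2}(S^2)\subset C^0(S^2)$, we have proved that
\be\label{conv}
\Omega_n\to\bar\Omega\ \text{ uniformly}\,,\qquad \dot\Omega_n\to\partial_T\bar\Omega\ \text{ in }L^2\,,\qquad\text{on }[0,T_*]\,.
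\ee

It remains to control large times. For $T\geq T_3$ the coefficients do not depend on $T$, and (\ref{wave}) becomes
\be\label{Ln}
\ddot\Omega+L_n\Omega=0\,,\qquad L_nw=\mu^{-1}\left[-\dv(\nu\nabla w)+qw\right]\,.
\ee
We regard $L_n$ as a self-adjoint operator on the whole of $L^2(S^2,\mu\,dS)$. Here $\mu,\nu\to1$ uniformly, $\nabla\nu$ and $q$ are bounded, and $q$ tends weakly to $(2-3b^2)/6=-\gamma^2$. Therefore, for a fixed large constant $c$, the norms $\|(L_n+c)^{1/2}w\|$ and $\|(L_n+c)w\|$ are equivalent to the $H^1$ and $H^2$ norms, uniformly in $n$.

It follows that normalised eigenfunctions with bounded eigenvalues are bounded in $H^2$. Along subsequences they converge, uniformly and in $H^1$, to eigenfunctions of $-\nabla^2-\gamma^2$, whose eigenvalues are $l(l+1)-\gamma^2$. The Rayleigh quotient of the constant function tends to $-\gamma^2$. Hence the lowest eigenvalue, which we call $-\gamma_n^2$, tends to $-\gamma^2$, and its eigenfunction $\chi_n$ can be normalised so that $\chi_n\to1$ uniformly. Limits of the other eigenfunctions are orthogonal to the constants. For large $n$, the rest of the spectrum thus lies above $-\gamma'^2$, where $\gamma'=\sqrt{\gamma^2-1}$.

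With $T'=T-T_3$ we can now decompose
\be\label{dec}
\Omega_n=\left(\alpha_n^+e^{\gamma_nT'}+\alpha_n^-e^{-\gamma_nT'}\right)\chi_n+\Omega_n^\perp\,,
\ee
where $\Omega_n^\perp$ is orthogonal to $\chi_n$. By (\ref{conv}), $\alpha_n^+\to\bar\Omega(T_3)>0$ and $\alpha_n^-\to0$. For an eigenvalue $\Lambda\geq-\gamma'^2$ we have
\be\label{mult}
\big|\cos(\sqrt\Lambda\,T')\big|+\sqrt{\Lambda+c}\;\bigg|\frac{\sin(\sqrt\Lambda\,T')}{\sqrt\Lambda}\bigg|\leq Ce^{\gamma'T'}\,.
\ee
Together with (\ref{unif}) at $T=T_3$, this gives
\be
\sup_{S^2}|\Omega_n^\perp|\leq C\|\Omega_n^\perp\|_{H^2}\leq Ce^{\gamma'T'}\,.
\ee
Since $\gamma_n\to\gamma>\gamma'$, there is a time $T_*$, the same for all large $n$, after which the growing mode in (\ref{dec}) dominates and $\Omega_n>0$. On $[0,T_*]$ positivity follows from (\ref{conv}). This completes the proof.

We fix such an $n$ once and for all, write $\Omega=\Omega_n$, and let constants depend on $n$ from now on. Powers of $L_n+c$ control all Sobolev norms, so the same argument shows that $e^{-\gamma_nT}\Omega$ converges exponentially, with all its derivatives, to a positive multiple of $\chi_n$. For $T\geq T_3$ the solution can thus be written as
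\be\label{late}
g=W^2\left(-dT^2+\tilde h\right)\,,\qquad W=e^{2f}\Omega\,,\qquad\tilde h=e^{-6f}(dz^2+dS^2)\,,
\ee
where $\tilde h$ is complete, does not depend on $T$ and has bounded curvature. Moreover,
\be\label{W}
C^{-1}\leq e^{-\gamma_nT}W\leq C\,,\qquad|\partial\ln W|+|\partial^2\ln W|\leq C\,,
\ee
with derivatives measured in the metric $dT^2+\tilde h$.

By the conformal transformation law of the Riemann tensor, (\ref{W}) implies that the curvature components in the orthonormal frame of the observers at rest are $O(e^{-2\gamma_nT})$. The slab $0\leq T\leq T_3$ is compact up to translations in $z$, and the Kerr invariants are bounded for $r\geq r_1$. Hence all polynomial curvature invariants are bounded.

\subsection{Motion of test particles}\label{geo}

Let $\mathcal K$ be the globally hyperbolic part of the maximal Kerr extension. It contains two exteriors, a black hole region and a white hole region, and the bridge $t=0$ is a Cauchy surface. In the black hole region we replace $r\leq r_1$ by the region $T\geq0$ of (\ref{sol}), which we call the core. In the white hole region we make the time-reversed replacement. This defines the full spacetime.

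Along a future-directed causal curve in the core, $T$ increases and the speed with respect to $dz^2+dS^2$ is bounded. No such curve leaves the core, so the event horizon is that of Kerr. Conversely, a past-inextendible causal curve that starts in the core reaches $T=0$, and then continues as a curve of $\mathcal K$ until it meets the bridge. The time-reversed statements hold for the other core. Every inextendible causal curve therefore crosses the bridge exactly once, and the spacetime is globally hyperbolic.

Consider now a future-directed causal geodesic with affine parameter $\lambda$. We set $\varepsilon=1$ for massive particles and $\varepsilon=0$ for massless ones. In the maximal Kerr extension, every geodesic that does not hit the curvature singularity is complete \cite{Carter,ONeill}. Hence a geodesic that remains in $r>r_1$ is future complete.

In the slab $0\leq T\leq T_3$ the connection is bounded, and the spatial components of a causal vector are bounded by a multiple of its time component. Thus $|d^2T/d\lambda^2|\leq C(dT/d\lambda)^2$, and $\ln(dT/d\lambda)$ changes by a bounded amount. So the geodesic crosses the slab. The same argument, together with the estimates below, shows that a geodesic starting in the past core leaves it.

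For $T\geq T_3$ we use (\ref{late}) and define $E=W^2dT/d\lambda$. The geodesic equation gives $dE/d\lambda=\varepsilon\,\partial_T\ln W$, that is
\be\label{energy}
\frac{d(E^2)}{dT}=\varepsilon\,\partial_T(W^2)\,.
\ee
By (\ref{W}) the right-hand side is $O(e^{2\gamma_nT})$. Therefore, with a constant that depends on the geodesic,
\be
E\leq Ce^{\gamma_nT}\,,\qquad\frac{d\lambda}{dT}=\frac{W^2}{E}\geq C^{-1}e^{\gamma_nT}\,.
\ee
The geodesic extends to all values of $T$, and $\lambda\to\infty$. Past completeness follows by time reversal. A causally complete spacetime has no regular extension, so there is no Cauchy horizon. This proves (B).

The energy measured by the observers at rest is $E/W$. For a photon it decays exponentially, so radiation in the core is redshifted. For a massive particle it is bounded, so the tidal forces on the particle are bounded and tend to zero.

The construction used only the form (\ref{kerr}) of the metric and the condition $R=0$. It applies unchanged to the interiors of the Kerr--Newman metric and of the spherical solutions of Ref.~\cite{BRSZ}. For $a=0$ it gives a static black hole with a Schwarzschild exterior and a non-spherical core. By Sec.~\ref{sph}, that core could not have been both spherical and invariant under $\partial_t$.

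\section{Mass inflation}

In Ref.~\cite{BRSZ} the perturbation is modelled by two thin null shells. In a degenerate model one can also treat smooth radiation exactly. By (\ref{conf}), if $g$ has $R=0$ and $\psi>-1$, then
\be\label{pert}
g_\psi=(1+\psi)^2g\quad\text{has }R=0\qquad\Longleftrightarrow\qquad\Box_g\psi=0\,.
\ee
Every small scalar wave thus defines an exact solution of the nonlinear equations (\ref{eom}), which carries ingoing and outgoing fluxes. We apply this perturbation to both kinds of black hole.

\subsection{The case with an inner horizon}

Take any spherical solution with $R=0$ and two horizons, of areal radii $r_+$ and $r_-$. Both horizons are simple by Sec.~\ref{sph}. In the interior let $dr^*=d\rho/A$, $v=r^*+t$ and $u=r^*-t$, so that
\be
ds^2=-|A|\,du\,dv+r^2dS^2\,.
\ee
The event horizon is at $u=-\infty$ and the Cauchy horizon at $v=+\infty$. Near the latter, $|A|$ is asymptotic to a positive constant times $e^{-\kappa_-(u+v)}$.

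For a spherical wave we set $X=r\partial_v\psi$ and $Y=r\partial_u\psi$. The wave equation becomes
\be\label{XY}
\frac{dX}{dr^*}\Big|_{v}=-\sigma Y\,,\qquad\frac{dY}{dr^*}\Big|_{u}=-\sigma X\,,\qquad\sigma(r^*)=\frac{d\ln r}{dr^*}\,.
\ee
The function $\sigma$ decays exponentially at both ends, and its integral is $I=\ln(r_-/r_+)$.

We prescribe smooth fluxes $X_0(v)$ and $Y_0(u)$, with bounded derivatives, at $r^*=-\infty$. The influx is switched on at a finite $v$ and has a Price tail \cite{Price},
\be
v^pX_0(v)\to c_0\neq0\quad\text{as }v\to\infty\,,\qquad p>1\,.
\ee
The outflux $Y_0$ has compact support and may vanish. Iterating (\ref{XY}) we get
\be\label{series}
X(v,r^*)=\sum_{j\geq0}(-1)^j\int_{x_j<\dots<x_1<r^*}\sigma(x_1)\cdots\sigma(x_j)\,Z_j\;d^jx\,.
\ee
Here $Z_j=X_0(v-D_j)$ for even $j$ and $Z_j=Y_0(D_j-v)$ for odd $j$, with $D_j=2(x_1-x_2+\dots\pm x_j)$. The series for $Y$ is obtained by exchanging $(X_0,v)$ with $(Y_0,u)$.

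Since $1+|v|\leq(1+|v-D_j|)\prod_i(1+2|x_i|)$, we have
\be
(1+|v|)^p\,|Z_j|\leq C\prod_i(1+2|x_i|)^p\,.
\ee
After multiplication by $(1+|v|)^p$, the $j$-th term of (\ref{series}) is therefore bounded by $CS^j/j!$, where $S=\int|\sigma|(1+2|x|)^pdx<\infty$. This shows that $|X|\leq C(1+|v|)^{-p}$, and likewise $|Y|\leq C(1+|u|)^{-p}$. In particular $\psi$ is bounded and has a limit on the Cauchy horizon. We take the amplitude small enough that $|\psi|\leq1/2$.

Dominated convergence now gives, for $v\to\infty$ at fixed $u$,
\be\label{tails}
v^pX\to c_0\cosh I\,,\qquad Y\to Y_\infty(u)\,,
\ee
and also $|u|^pY_\infty(u)\to-c_0\sinh I$ as $u\to-\infty$. These are the zero-frequency scattering coefficients known from the Reissner--Nordstr\"om interior \cite{Gursel}.

If $r_-\neq r_+$, as for the solutions of Ref.~\cite{BRSZ}, the backscattered tail alone makes $Y_\infty\neq0$ on all sufficiently early outgoing rays. If $r_-=r_+$, we use the fact that (\ref{XY}) conserves $\int(X^2-Y^2)\,dt$. For $X_0=0$ this implies $\int Y_\infty^2\geq\int Y_0^2$. By linearity, for a given influx at most one profile $Y_0$ yields $Y_\infty\equiv0$.

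The areal radius of $g_\psi$ is $\tilde r=(1+\psi)r$, with $\partial_v\tilde r=X+O(|A|)$ and $\partial_u\tilde r=Y+O(|A|)$. On every outgoing ray with $Y_\infty(u)\neq0$, the Misner--Sharp mass $m$ obeys
\be\label{inflation}
\frac{2m}{\tilde r}-1=\frac{4\,\partial_u\tilde r\,\partial_v\tilde r}{(1+\psi)^2|A|}\simeq\frac{4c_0\cosh I\;Y_\infty(u)}{(1+\psi)^2}\,\frac{v^{-p}}{|A|}\;\propto\; v^{-p}e^{\kappa_-v}\,.
\ee
Thus $|m|$ diverges, at the finite affine distance $\int(1+\psi)^2|A|\,dv$. Since $2m/\tilde r^3$ is an eigenvalue of the Riemann tensor acting on two-forms, this is a scalar curvature singularity.

Eq.~(\ref{inflation}) is the law found with thin shells in Ref.~\cite{BRSZ}. It holds here for exact smooth solutions, and there is no exceptional background because $\kappa_-$ cannot vanish. This completes the proof of (A).

\subsection{The case without an inner horizon}

Now let $g$ be the solution (\ref{sol}), and let $\psi$ be a smooth solution of $\Box_g\psi=0$, with no symmetry. For an integer $k\geq4$ we define
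\be
\mathcal N(T)=\|\psi(T)\|_{H^k}+\|\dot\psi(T)\|_{H^{k-1}}\,,
\ee
where the norms are now on $\mathbb R\times S^2$. We assume only that $\mathcal N(0)$ is finite. On the slice $T=0$ the advanced time equals $Mz$ up to a constant. The assumption therefore allows any tail that decays, with its derivatives, like a power steeper than $v^{-1/2}$. This includes Price tails, together with radiation in the opposite direction.

By conformal covariance, $\Psi=\Omega\psi$ solves the same equation as $\Omega$, namely $6\,\Box_n\Psi=R_n\Psi$. On the slab $0\leq T\leq T_3$ the coefficients are smooth and independent of $z$, so standard energy estimates give $\mathcal N(T)\leq C\mathcal N(0)$. For $T\geq T_3$ the equation is
\be
\ddot\Psi+\mathcal L\Psi=0\,,\qquad\mathcal L=L_n-e^{6f}\partial_z^2\,.
\ee
The operator $\mathcal L$ is uniformly elliptic and self-adjoint on $L^2(\mu\,dz\,dS)$. Its second term is non-negative, so $\mathcal L\geq-\gamma_n^2$. The spectral theorem, with (\ref{mult}) used for $\gamma_n$ in place of $\gamma'$, gives
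\be
\|\Psi\|_{H^k}+\|\dot\Psi\|_{H^{k-1}}\leq Ce^{\gamma_nT}\mathcal N(0)\,.
\ee
The perturbation can thus grow no faster than the background, which is the most rapidly growing mode of the same equation. Dividing by $\Omega$, we obtain
\be\label{stab}
\sup_{T\geq0}\mathcal N(T)\leq C\,\mathcal N(0)\,.
\ee

The wave equation then bounds $\ddot\psi$ in $H^{k-2}$. By Sobolev embedding, $\psi$ and its first and second derivatives are bounded by $C\mathcal N(0)$ throughout the core. If $\mathcal N(0)$ is small, then $|\psi|\leq1/2$ and $(1+\psi)W$ satisfies (\ref{W}). This was the only property of $W$ used for the curvature bound and in Sec.~\ref{geo}. Hence \emph{the core of the exact perturbed solution $g_\psi$ is future causally complete, and its curvature is bounded and decays as $e^{-2\gamma_nT}$}.

The spheres of constant $T$ and $z$ have area of order $W^2$ and null expansions $O(W^{-1})$. The ratio of their Hawking mass to their areal radius, which is the quantity that diverges in (\ref{inflation}), is therefore bounded. There is no mass inflation, and (C) is proved.

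Finally, the result is not tied to conformal perturbations of the Kerr region. Let $g'$ be any smooth metric with $R=0$ on a slab $-\delta\leq T\leq0$. Suppose that $g'-g$ and its derivatives up to order $k+1$ are small in $L^2(\mathbb R\times S^2)$, uniformly in $T$. Set $\hat g=g+\eta(T)(g'-g)$, where $\eta$ is a cutoff equal to $1$ near $T=-\delta$ and to $0$ near $T=0$ and beyond.

The Ricci scalar $\hat R$ is small in $H^{k-1}$ and is supported where $\eta$ varies. We solve
\be
6\,\hat\Box\psi-\hat R\,\psi=\hat R
\ee
with zero data at $T=-\delta$. By the energy estimates, $\psi$ is small on the slab and $\mathcal N(0)$ is small. For $T\geq0$ the equation reduces to $\Box_g\psi=0$, so (\ref{stab}) applies. Then $(1+\psi)^2\hat g$ has $R=0$, agrees with $g'$ near $T=-\delta$, and continues it into a complete core with bounded curvature.

\section{Conclusions}

We have shown that the degenerate $F(R)$ models contain non-singular black holes without mass inflation, for all masses and all sub-extremal spins. Their exterior is exactly Kerr. Inside, the Cauchy horizon and the singularity are replaced by an expanding region in which causal geodesics are complete and the curvature decays. No matter is needed, and no relation between mass, spin and a length scale has to be tuned.

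We have also shown that the static spherical sector of these models contains no such solution. This covers the metrics of Ref.~\cite{BRSZ} and the regular scalar-flat black holes found in brane-world gravity \cite{CFM,BMD}. In particular, it rules out the extremal exception.

The results have limits. The field equations on this branch reduce to the single condition $R=0$, so the exterior does not determine the interior. As in Ref.~\cite{BRSZ}, we prove that solutions with certain properties exist, and not that a collapse selects them. The known difficulties of backgrounds with $F_R=0$, such as strong coupling \cite{Gal}, are not addressed. The core is smooth but not analytic across $r=r_1$, and it is defined by a linear wave equation instead of a closed formula. Our curvature bound depends on $M$, $a$ and the choices made in the construction. Among the non-degenerate models, we have not excluded non-singular spherical black holes when $F_R$ changes sign at a positive value of $R$.

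It is useful to compare with other approaches. The expanding core resembles that of the black universes of Ref.~\cite{BF}, which are spherical and require a phantom field. Conformal factors have been used to complete the Kerr metric \cite{BMR}, but alone they leave the causal structure unchanged, and with it the inner horizon. Ref.~\cite{Franzin} adds a mass function that makes this horizon degenerate. In the present construction the conformal factor is fixed by the field equations and the inner horizon is absent. That the perturbations obey the same equation as this factor is the reason why they remain small.

\end{document}
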